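\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\oO}{\overline\Omega}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\cH}{\mathcal H}
\newcommand{\pf}{\noindent{\bf Proof.\quad}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{A short proof of compactness for Ginzburg-Landau equations with weak anchoring in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $n\ge3$, we consider solutions $u_\ep:\Om\subset\R^n\to\R^2$ of the Ginzburg-Landau equation with weak anchoring of strength $K\ep^{-\alpha}$, $0\le\alpha<1$, and energy $O(|\log\ep|)$. We give a short proof of the theorem of Bauman-Phillips-Wang on their behavior as $\ep\to0$. It rests on one growth inequality for the scaled energy, valid at every point of $\oO$, and it quotes no result on Ginzburg-Landau equations. It also gives H\"older convergence up to the boundary, away from the concentration set, for all $\alpha$. The theorem as originally stated fails on domains that carry certain harmonic fields. We prove it under a condition that is necessary for its conclusion and is void on all other domains.
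\end{abstract}

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge3$, be a bounded smooth domain with outer unit normal $\nu$. For $0<\ep\le1$ and $g_\ep:\pO\to\mathbb S^1$, the weakly anchored Ginzburg-Landau energy of $u:\Om\to\R^2=\mathbb C$ is
$$F_\ep(u,\Om)=\int_\Om e_\ep(u)+\frac{\lambda_\ep}2\int_\pO|u-g_\ep|^2,\qquad e_\ep(u)=\frac{|\nabla u|^2}2+\frac{(1-|u|^2)^2}{4\ep^2}.$$
Here $\lambda_\ep=K\ep^{-\alpha}$, with $K>0$ and $\alpha\in[0,1)$. Its critical points solve
\begin{equation}\label{GL}
\begin{cases}
-\Delta u_\ep=\ep^{-2}(1-|u_\ep|^2)u_\ep&\text{in }\Om,\\
\partial_\nu u_\ep+\lambda_\ep(u_\ep-g_\ep)=0&\text{on }\pO.
\end{cases}
\end{equation}

Under a Dirichlet condition, the limit $\ep\to0$ was described by Bethuel-Brezis-H\'elein \cite{BBH1,BBH} in the plane, and by Lin-Rivi\`ere \cite{LR1,LR2} and Bethuel-Brezis-Orlandi \cite{BBO} in higher dimensions. Chiron \cite{Chiron} and Cheng \cite{Cheng} treated the Neumann problem. The central tool in higher dimensions is $\eta$-compactness, which excludes vortices where the scaled energy is a small multiple of $|\log\ep|$. Recent work such as \cite{PS,DRY} still relies on the argument of \cite{BBO} for it. Weak anchoring, which comes from models of nematic liquid crystals, was studied in the plane by Alama-Bronsard-Galv\~ao-Sousa \cite{ABG}, and for $n\ge3$ by Bauman-Phillips-Wang \cite{BPW}.

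Our aim is a short, self-contained proof of the main theorem of \cite{BPW}. Its hypothesis on the data is

\smallskip
\noindent Condition ({\bf G}): $\|g_\ep\|_{C^2(\pO)}\le C_0$ for all $\ep$.

\smallskip
\noindent The statement in \cite{BPW} needs one correction. Let $\cH$ be the space of smooth $1$-forms $h$ on $\oO$ with $dh=0$ and $d^*h=0$, whose tangential part (if $\alpha>0$) or normal part (if $\alpha=0$) vanishes on $\pO$. By Hodge theory, $\dim\cH$ is the number of components of $\pO$ minus one if $\alpha>0$, and the first Betti number of $\Om$ if $\alpha=0$. We shall assume

\smallskip
\noindent Condition ({\bf H}): $\big|\int_\Om(u_\ep\times du_\ep)\cdot h\big|\le M_1\|h\|_{L^2}$ for all $h\in\cH$ and all $\ep$.

\smallskip
\noindent When $\cH=\{0\}$, this holds automatically with $M_1=0$.

\begin{theorem}\label{main}
Let $u_\ep\in C^2(\oO,\R^2)$ solve \eqref{GL}. Assume $({\bf G})$, $({\bf H})$ and
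\begin{equation}\label{energy}
F_\ep(u_\ep,\Om)\le M|\log\ep|,\qquad0<\ep\le1.
\end{equation}
Then for $1\le p<\frac n{n-1}$ there is $C_p$, depending on $p,M,M_1,K,\alpha,C_0,\Om$, such that
\begin{equation}\label{W1p}
\|\nabla u_\ep\|_{L^p(\Om)}\le C_p,\qquad0<\ep\le1.
\end{equation}
Along a subsequence $\ep_i\to0$ we have $g_{\ep_i}\to g_*$ in $C^1(\pO)$, and the following hold.

\noindent{\rm(a)} $u_{\ep_i}\rightharpoonup u_*$ in $W^{1,p}(\Om)$ for all such $p$, where $|u_*|=1$ and ${\rm div}(\nabla u_*\times u_*)=0$ in $\mathcal D'(\Om)$.
\begin{itemize}
\item[\rm(a1)] If $\alpha>0$, the trace of $u_*$ is $g_*$.
\item[\rm(a2)] If $\alpha=0$, then $(\partial_\nu u_*-Kg_*)\times u_*=0$ on $\pO$, in the sense that
$\int_\Om(\nabla u_*\times u_*)\cdot\nabla\xi=K\int_\pO(g_*\times u_*)\xi$ for all $\xi\in C^\infty(\oO)$.
\end{itemize}
{\rm(b)} The measures $|\log\ep_i|^{-1}\big(e_{\ep_i}(u_{\ep_i})\,dx+\frac12\lambda_{\ep_i}|u_{\ep_i}-g_{\ep_i}|^2\,dH^{n-1}_\pO\big)$ converge weakly on $\oO$ to a measure $\mu_*$. Its support $\Sigma$ is $(n-2)$-rectifiable, $H^{n-2}(\Sigma)<\infty$, and $\mu_*\llcorner\Om$ is the weight of a stationary rectifiable $(n-2)$-varifold. Moreover, $u_{\ep_i}\to u_*$ in $C^k_{\rm loc}(\Om\setminus\Sigma)$ for every $k$, and in $C^\delta_{\rm loc}(\oO\setminus\Sigma)$ for some $\delta\in(0,1)$.
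\end{theorem}

These are all the conclusions of \cite[Theorem 1.1]{BPW}. The last one is obtained there only for $\alpha=0$. For $\alpha>0$ it gives the H\"older continuity asked for in \cite[Remark 6.3(a)]{BPW}.

Condition ({\bf H}) is absent from \cite{BPW}, where the Hodge decomposition (5.2) omits the harmonic term. Since $|u_\ep|\le1$, the conclusion \eqref{W1p} implies ({\bf H}). So Theorem \ref{main} covers every family for which the original statement is true. The condition cannot be dropped:

\begin{proposition}\label{sharp}
If $\cH\ne\{0\}$, there are smooth solutions of \eqref{GL} with $g_\ep\equiv1$ that satisfy \eqref{energy}, and for which $\|\nabla u_\ep\|_{L^1(\Om)}\to\infty$.
\end{proposition}

This applies to a solid torus if $\alpha=0$. If $\alpha>0$ it applies to a spherical shell, which is simply connected. On manifolds, the obstruction coming from harmonic forms is known from Stern \cite{Stern} and Cheng \cite{Cheng}.

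The proof of Theorem \ref{main} uses a single monotone quantity $\Psi(x,r)$. It is a smoothed version of the scaled energy in $B_r(x)$, defined in \eqref{Psi} for all $x\in\oO$. Put
$$\ell=\ep^\alpha\ \text{ if }\alpha>0,\qquad\ell=\ep\ \text{ if }\alpha=0,\qquad N=2^{10}.$$
The main step says that $\Psi$ grows at a definite rate.

\begin{theorem}\label{growth}
Assume \eqref{GL}, $({\bf G})$ and \eqref{energy}. There are $c_0,\ep_0\in(0,1)$ such that, for $\ep\le\ep_0$, $x\in\oO$ and $\ell^{1/2}\le r\le\ell^{1/4}$,
$$\Psi(x,Nr)-\Psi(x,r)\ge c_0\min\{1,\Psi(x,Nr)\}.$$
\end{theorem}

To prove it, we test ${\rm div}(u\times\nabla u)=0$ with a radial cut-off times an approximate phase, obtained by integrating along segments. The cut-off produces only the radial derivative of $u$, which the increment of $\Psi$ controls. This one test replaces the auxiliary Neumann problem, the five-term Hodge splitting and the harmonic decay estimates of \cite[Section 3]{BPW}. It also replaces the interior $\eta$-compactness theorem that \cite{BPW} imports from \cite{BBO}. Iterating Theorem \ref{growth} gives $\eta$-compactness with an error $\ep^\gamma$, so that H\"older bounds follow from interpolation and linear theory.

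Several ideas are taken from earlier work. From \cite{BBO} we keep the truncation of $u\times du$, the bound on the Newtonian potential of its curl by monotonicity, the covering argument of Section 4 and the treatment of $|u|$ in Section 5. The duality in Section 5 is a variant of that in \cite{BPW}. Other sources are named where they are used. Besides textbook elliptic and measure theory, we quote only Hodge theory and Preiss' theorem.

Section 2 contains the monotonicity inequality. In Section 3 we prove Theorem \ref{growth} and deduce $\eta$-compactness. Section 4 bounds the potential energy on the vortex set. Section 5 gives \eqref{W1p} and Proposition \ref{sharp}, and Section 6 completes the proof of Theorem \ref{main}.

\section{A monotonicity inequality up to the boundary}

We drop the index $\ep$, and we take $\ep$ small unless stated otherwise. The positive constants $c,C$ do not depend on $\ep$. In Sections 2--4 they depend only on $M,K,\alpha,C_0,\Om$. We identify $1$-forms with vector fields, and we put
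$$L=|\log\ep|,\qquad w=1-|u|^2,\qquad j=u\times du,\qquad\sigma=H^{n-1}\llcorner\pO.$$
The potential energy and the total energy are the following measures on $\oO$:
$$V=\frac{w^2}{4\ep^2}\,dx+\frac\lambda2|u-g|^2\sigma,\qquad F=\frac12|\nabla u|^2\,dx+V.$$
By \eqref{GL}, the tensor $T=e_\ep(u)\,{\rm Id}-\nabla u\otimes\nabla u$ is divergence free. We also have the pointwise identity
\begin{equation}\label{split}
|\nabla u|^2=|j|^2+\tfrac14|\nabla w|^2+w|\nabla u|^2.
\end{equation}

\begin{lemma}\label{basic}
We have $|u|\le1$ and $|\nabla u|\le C/\ep$ for $0<\ep\le1$. For $\xi\in H^1(\Om)$,
\begin{gather}
\int_\Om j\cdot\nabla\xi=\lambda\int_\pO(u\times g)\,\xi,\label{eqj}\\
\int_\Om\Big(\nabla w\cdot\nabla\xi+\frac{2|u|^2w\xi}{\ep^2}\Big)+\lambda\int_\pO w\xi\le4\int\xi\,dF\qquad\text{if }\xi\ge0.\label{eqw}
\end{gather}
\end{lemma}
\pf Equation \eqref{GL} gives ${\rm div}\,j=0$, $j\cdot\nu=\lambda\,u\times g$, and
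$$-\Delta w+2\ep^{-2}|u|^2w=2|\nabla u|^2,\qquad\partial_\nu w+\lambda w=\lambda|u-g|^2.$$
These yield \eqref{eqj} and \eqref{eqw}, and they exclude a negative minimum of $w$. The map $v(y)=u(x+\ep y)$ and its Laplacian are then bounded, and $v$ satisfies a Robin condition with coefficient $\ep\lambda\le K$ and data bounded in $C^1$. Local $W^{2,q}$ estimates with $q>n$ give $|\nabla v|\le C$.\qed

Let $\tau(x)={\rm dist}(x,\pO)$. For $x$ in a fixed thin tubular neighborhood of $\pO$, let $x^*$ be the nearest point of $\pO$ and let $\tilde x=2x^*-x$. Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Following the reflection idea of Gr\"uter-Jost \cite{GJ}, set
$$\chi_{x,r}(y)=\chi\Big(\frac{|y-x|}r\Big)+\chi\Big(\frac{|y-\tilde x|}r\Big),\qquad x,y\in\oO.$$
Terms involving $\tilde x$ are omitted if $x$ lies outside the tubular neighborhood. The second term vanishes unless $\tau(x)<2r$, so $1_{B_r(x)}\le\chi_{x,r}\le2\cdot1_{B_{6r}(x)}$.

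\begin{theorem}\label{mono}
There are $r_0,\Lambda>0$ such that, for $x\in\oO$ and $0<r\le r_0$, the function
\begin{equation}\label{Psi}
\Psi(x,r)=r^{2-n}\int\chi_{x,r}\,dF+\Lambda Lr
\end{equation}
satisfies $\Psi(x,r)\le CL$ and
\begin{equation}\label{P}
P(x,r):=r\,\partial_r\Psi(x,r)\ge r^{2-n}V(B_r(x))+c\,r^{4-n}\int_\Om|\nabla\chi_{x,r}\cdot\nabla u|^2+Lr.
\end{equation}
\end{theorem}
\pf For a $C^1$ vector field $X$ put
$$\mathcal E(X)=\int_\Om T:\nabla X+\frac\lambda2\int_\pO|u-g|^2\,{\rm div}_\pO X.$$
Extend $g\times dg$ to a $1$-form $a$ that is bounded in $C^1(\oO)$. If $X$ is tangent to $\pO$, then $\int_\Om T:\nabla X=\lambda\int_\pO(u-g)\cdot\partial_Xu$ and $\partial_Xg=(a\cdot X)\,ig$. Integrating by parts on $\pO$ and using \eqref{eqj}, we get
\begin{equation}\label{tangent}
\mathcal E(X)=\lambda\int_\pO(u-g)\cdot\partial_Xg=-\lambda\int_\pO(u\times g)(a\cdot X)=-\int_\Om j\cdot\nabla(a\cdot X).
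\end{equation}

Now take $X(y)=\sum_{z=x,\tilde x}\chi(|y-z|/r)(y-z)$. For one summand $X_z$, with $t=|y-z|/r$ and ${\bf e}=(y-z)/|y-z|$,
\begin{align*}
T:\nabla X_z&=\big((n-2)\chi+t\chi'\big)e_\ep(u)+\chi\frac{w^2}{2\ep^2}-t\chi'|\partial_{\bf e}u|^2,\\
{\rm div}_\pO X_z&\ge\big((n-2)\chi+t\chi'\big)+\chi.
\end{align*}
Write $\Phi(r)=r^{2-n}\int\chi_{x,r}\,dF$. Since $-t\chi'\ge c\,\chi'^2$, summation gives
\begin{equation}\label{lower}
\mathcal E(X)\ge-r^{n-1}\Phi'(r)+V(B_r(x))+c\,r^2\int_\Om|\nabla\chi_{x,r}\cdot\nabla u|^2.
\end{equation}

If $\tau(x)\ge2r$, then $X=0$ on $\pO$. Otherwise $X$ is, by symmetry, tangent to the tangent plane of $\pO$ at $x^*$. In $B_{8r}(x)$, $\pO$ is a graph over this plane with height $O(r^2)$ and slope $O(r)$, and $|\nabla^kX|\le Cr^{1-k}$ for $k\le2$. Hence $X\cdot\nu=O(r^2)$ and $\nabla_\pO(X\cdot\nu)=O(r)$ on $\pO$. So the field $Y(y)=\chi(\tau(y)/r)\,\big((X\cdot\nu)\nu\big)(y^*)$ vanishes outside $B_{8r}(x)$ and satisfies $|\nabla Y|\le Cr$, and $X-Y$ is tangent to $\pO$.

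Let $m_*=\sup_{s>0}s^{2-n}F(B_s(x))$, which is finite because $u\in C^1(\oO)$. Applying \eqref{tangent} to $X-Y$ gives
\begin{equation}\label{upper}
\mathcal E(X)\le CrF(B_{8r}(x))+C\int_{B_{8r}(x)\cap\Om}|\nabla u|\le C_1r^{n-1}(1+m_*).
\end{equation}
Thus $\Phi'\ge-C_1(1+m_*)$ for small $r$, and so $m_*\le2r_0^{2-n}ML+C_1r_0(1+m_*)$ for small $r_0$. Fixing $r_0$ with $C_1r_0\le\frac12$, we get $m_*\le CL$. Both assertions now follow from \eqref{lower} and \eqref{upper} if $\Lambda$ is large.\qed

For $\alpha>0$, vortices of width $\ell$ may sit on $\pO$. To control them we put
$$S=\big(1+\ell|\nabla u|^2+\ell^{-1}|u-g|^2\big)\sigma\ \text{ if }\alpha>0,\qquad S=0\ \text{ if }\alpha=0,\qquad W=V+S.$$

\begin{corollary}\label{corW}
We have $W(\oO)\le CL$. For $x\in\oO$ and $r\le r_0/4$,
\begin{gather}
r^{2-n}W(B_r(x))\le C\Big(P(x,2r)+\frac\ell r\Psi(x,2r)\Big),\label{W}\\
\int_{B_r(x)}\frac{dV(y)}{|x-y|^{n-2}}+\int_{B_r(x)\setminus B_\ell(x)}\frac{dS(y)}{|x-y|^{n-2}}\le C\Psi(x,4r).\label{newton}
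\end{gather}
\end{corollary}
\pf We use Rellich's identity. Extend $\nu$ smoothly to $\oO$, and let $\zeta=\chi(|\cdot-x|/r)$. Then
$$\int_\pO\zeta\big(e_\ep(u)-\lambda^2|u-g|^2\big)=\int_\Om T:\nabla(\zeta\nu)\le\frac CrF(B_{2r}(x)).$$
Since $\lambda\ell=K$ when $\alpha>0$, this gives
$$W(B_r(x))\le C\Big(V(B_{2r}(x))+\frac\ell rF(B_{2r}(x))+r^{n-1}\Big).$$
This implies $W(\oO)\le CL$ and, with \eqref{P}, also \eqref{W}. By Fubini's theorem, the left side of \eqref{newton} is at most
$$C\int_0^{2r}s^{2-n}V(B_s(x))\frac{ds}s+C\int_{\min\{\ell,2r\}}^{2r}s^{2-n}S(B_s(x))\frac{ds}s.$$
Now insert \eqref{P} and \eqref{W}, and use $\int_0^tP(x,s)\frac{ds}s=\Psi(x,t)$.\qed

\section{The growth inequality and $\eta$-compactness}

Define the approximate vortex set $A$ as the set of $x\in\oO$ with $|u(x)|\le\frac12$, together with, if $\alpha>0$, the set of $x\in\pO$ with $|u(x)-g(x)|\ge\frac12$.

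We first replace $j$ by a form that is closed off $A$. Fix smooth functions $\kappa:[0,1]\to\R$ and $\beta:\mathbb C\to\R$ with $\kappa(t)=1/t$ for $t\ge\frac14$ and $\beta(z)=\arg z$ for $|z-1|\le\frac12$. Put
$$\omega=\kappa(|u|^2)\,j-db,\qquad b(y)=\begin{cases}(1-\tau(y)/\ell)_+\,\beta\big((\bar gu)(y^*)\big)&\text{if }\alpha>0,\\0&\text{if }\alpha=0.\end{cases}$$
If $\alpha>0$, we extend $\omega$ by zero and take $d\omega$ in $\mathcal D'(\R^n)$. If $\alpha=0$, we take $d\omega$ in $\Om$. For a measure $\mu$, write $I\mu(y)=\int|y-z|^{1-n}\,d\mu(z)$.

\begin{lemma}\label{omega}
The form $d\omega$ is a measure of mass at most $C(1+W(A))$. For $x\in\oO$ and $\ell\le r\le r_0/56$,
\begin{gather}
\int_{B_r(x)\cap\Om}|j-\omega|^2\le CW(B_{2r}(x)),\label{close}\\
\int_{\R^n}\big[I(1_{B_r(x)}|d\omega|)\big]^2\le CW(B_r(x))\big(1+\Psi(x,56r)\big).\label{riesz}
\end{gather}
\end{lemma}
\pf We have $|j-\kappa j|\le Cw|\nabla u|\le Cw/\ep$. Also $b$ vanishes where $\tau\ge\ell$, and elsewhere $|db(y)|\le C(1+|\nabla u|+\ell^{-1}|u-g|)(y^*)$. This gives \eqref{close}.

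In $\Om\setminus A$, the form $\kappa j=d\arg u$ is closed. In $\Om\cap A$, $|d\omega|\le C|\nabla u|^2\le Cw^2/\ep^2$. If $\alpha>0$, then $d\omega$ also has a part on $\pO$, whose size is that of the tangential part of $\omega$. This tangential part equals $g\times dg$ on $\pO\setminus A$, and it is $O(1+|\nabla u|)$ on $\pO\cap A$. Hence
$$|d\omega|\le C(1_AV+\psi\sigma),\qquad\psi=1+1_A|\nabla u|\ \text{ if }\alpha>0,\qquad\psi=0\ \text{ if }\alpha=0.$$
On $\pO\cap A$ we have $|\nabla u|\le\ell|\nabla u|^2+\ell^{-1}|u-g|^2$. This gives the mass bound, and also $(\psi+\ell\psi^2)\sigma\le CS$.

Let $B=B_r(x)$ and $k(y,z)=|y-z|^{2-n}$. The composition rule for Riesz kernels gives $\int(I\mu)^2=C\iint k\,d\mu\,d\mu$. For $y\in B\cap\oO$ we have $B\subset B_{2r}(y)$ and $\Psi(y,8r)\le C\Psi(x,56r)$. So \eqref{newton} yields
$$\iint_{B\times B}k\,dV\,dV+\iint_{B\times B,\ |y-z|\ge\ell}k\,\psi(y)\psi(z)\,d\sigma\,d\sigma\le CW(B)\,\Psi(x,56r).$$
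For the remaining pairs, use $2\psi(y)\psi(z)\le\psi(y)^2+\psi(z)^2$ and $\int_{B_\ell(y)}k\,d\sigma(z)\le C\ell$. They contribute at most $C\ell\int_B\psi^2\,d\sigma\le CW(B)$. This proves \eqref{riesz}.\qed

The approximate phase is given by the averaged homotopy operator of Iwaniec-Lutoborski \cite{IL}. We recall the short argument.

\begin{lemma}\label{homotopy}
Let $B'$ be a closed ball of radius $s$. Let $U$ and $O$ be open sets such that ${\rm diam}\,O\le18s$ and $O$ contains every segment $[z,y]$ with $z\in B'$, $y\in U$. Let $\omega$ be a bounded $1$-form on $O$ such that $d\omega$ is a finite measure. Then $\phi(y)=|B'|^{-1}\int_{B'}\big(\int_{[z,y]}\omega\big)dz$ satisfies
$$|\phi|\le CI(1_O|\omega|),\qquad|\omega-d\phi|\le CI(1_O|d\omega|)\qquad\text{in }U.$$
\end{lemma}
\pf By mollification we may assume that $\omega$ is smooth. For $f\ge0$ put
$$Jf(y)=\frac1{|B'|}\int_{B'}\int_0^1|y-z|\,f\big(y+t(z-y)\big)\,dt\,dz.$$
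Then $|\phi|\le J|\omega|$, and Poincar\'e's homotopy formula gives $|\omega-d\phi|\le CJ|d\omega|$. Substitute $y'=y+t(z-y)$, and note that $t\ge|y-y'|/(18s)$. The kernel of $J$ is then at most
$$Cs^{-n}|y-y'|\int_{|y-y'|/(18s)}^\infty t^{-n-1}\,dt\le C|y-y'|^{1-n}.$$
Both bounds follow.\qed

\noindent{\bf Proof of Theorem \ref{growth}.} Put
$$E=\Psi(x,Nr),\qquad D=E-\Psi(x,r)+\ell^{1/2}E,\qquad Q=\sqrt{DE(1+E)}.$$
Then $D\le2E$, and so $D\le2Q$. We shall show that $E\le CQ$.

\medskip
\noindent{\bf Step 1.} {\it Choice of a radius.} Since $\int_r^{2r}\big(P(x,s)+P(x,36s)\big)\frac{ds}s\le D$, some $s\in[r,2r]$ has $P(x,s)+P(x,36s)\le2D$. Write
$$\zeta=\chi_{x,s},\qquad\|f\|^2=s^{2-n}\int_{B_{6s}(x)\cap\Om}|f|^2.$$
Then $\|\nabla u\|^2\le CE$. By \eqref{P} and \eqref{W},
\begin{equation}\label{good}
s^{2-n}W(B_{18s}(x))+s^2\|\nabla\zeta\cdot\nabla u\|^2+Ls\le CD.
\end{equation}

\noindent{\bf Step 2.} {\it The phase.} Define $\phi$ by Lemma \ref{homotopy}, with the following choices, in which $\nu=\nu(x^*)$.
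\begin{itemize}
\item[(i)] If $\tau(x)\ge6s$: $B'=\overline B_s(x)$ and $U=O=B_{6s}(x)$.
\item[(ii)] If $\tau(x)<6s$ and $\alpha>0$: $B'=\overline B_s(x^*+2s\nu)$, $U=B_{6s}(x)$, $O=B_{9s}(x)$.
\item[(iii)] If $\tau(x)<6s$ and $\alpha=0$: $B'=\overline B_s(x^*-2s\nu)$, $U=B_{6s}(x)\cap\Om$, $O=B_{9s}(x)\cap\Om$.
\end{itemize}
In (ii) and (iii), $B'$ is at distance $s$ from $\pO$. The signed distance to $\pO$ has bounded Hessian and $s$ is small. Hence a segment from $B'$ to a point of $B_{6s}(x)$ on the same side of $\pO$ stays on that side. So the lemma applies in (iii), and $\phi=0$ outside $\oO$ in (ii).

By \eqref{close} and \eqref{good}, $\|j-\omega\|^2\le CD$ and $s^{2-n}\int_O|\omega|^2\le CE$. Young's convolution inequality and \eqref{riesz} now give
\begin{equation}\label{phase}
\|\phi\|^2\le Cs^2E,\qquad\|j-d\phi\|^2\le CD(1+E).
\end{equation}

\noindent{\bf Step 3.} {\it Estimate of $j$.} Take $\xi=\zeta\phi$ in \eqref{eqj}:
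$$\int_\Om\zeta|j|^2=\int_\Om\zeta\,j\cdot(j-d\phi)-\int_\Om\phi\,j\cdot\nabla\zeta+\lambda\int_\pO(u\times g)\,\zeta\phi.$$
Since $|j\cdot\nabla\zeta|\le|\nabla\zeta\cdot\nabla u|$, the first two terms are at most $Cs^{n-2}Q$ by \eqref{good} and \eqref{phase}. The last term vanishes in cases (i) and (ii). In case (iii) we have $\lambda=K$, and the $W^{1,1}$ trace inequality bounds it by
$$C\int_U\big(s^{-1}|\phi|+|d\phi|\big)\le Cs^{n-1}\sqrt{E(1+E)}\le Cs^{n-2}Q,$$
because $s^2\le Ls\le CD$. Thus $s^{2-n}\int_\Om\zeta|j|^2\le CQ$.

\medskip
\noindent{\bf Step 4.} {\it Conclusion.} Take $\xi=\zeta w$ in \eqref{eqw}. Using $w\le1$, $|\nabla w|\le2|\nabla u|$ and $|\nabla u|+|\nabla\zeta|\le C/\ep$, we get
$$\int_\Om\zeta\big(|\nabla w|^2+w|\nabla u|^2\big)\le C\int\zeta\,dV+C\int_{B_{6s}(x)\cap\Om}\frac w\ep|\nabla u|\le Cs^{n-2}\big(D+\sqrt{DE}\big).$$
With \eqref{split}, \eqref{good} and Step 3, this gives $\Psi(x,s)\le CQ$. Hence $E\le D+\Psi(x,s)\le CQ$. Squaring, we obtain
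$$\frac E{1+E}\le CD=C\big(E-\Psi(x,r)\big)+C\ell^{1/2}E.$$
Since $\ell^{1/2}(1+E)\le C\ell^{1/2}L\to0$, the last term can be absorbed on the left.\qed

\begin{corollary}[$\eta$-compactness]\label{eta}
There are $\eta,\gamma\in(0,1)$ with the following property for small $\ep$. If $x\in\oO$ and $\Psi(x,\ell^{1/4})\le\eta L$, then
\begin{equation}\label{clear}
w(x)\le\ep^\gamma,\qquad\text{and}\qquad|u(x)-g(x)|\le\ep^\gamma\ \text{ if }x\in\pO\text{ and }\alpha>0.
\end{equation}
In particular, $x\notin A$.
\end{corollary}
\pf Let $m$ be the largest integer with $N^{-2m}\ge\ell^{1/4}$, so that $m\ge cL$. The numbers $a_k=\Psi(x,N^{-k}\ell^{1/4})$ satisfy $a_{k+1}\le a_k-c_0\min\{1,a_k\}$ for $0\le k<2m$. Choose $\eta$ so that $\eta L\le c_0m$. Then $a_m\le1$, and hence $a_{2m}\le(1-c_0)^m$. So for a small $\gamma>0$ we have $\ell\le\ep^{2\gamma}$ and
\begin{equation}\label{tiny}
\Psi(x,s)\le\ep^{4\gamma}\qquad\text{for all }s\le\ell.
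\end{equation}

By Poincar\'e's inequality, the means of $u$ over $B_s(x)\cap\Om$ and $B_{s/2}(x)\cap\Om$ differ by at most $C\ep^{2\gamma}$. After $O(L)$ halvings the radius is below $\ep^2$, and there $|u-u(x)|\le C\ep$. So for $s\le\ell$, the mean of $|u-u(x)|$ over $B_s(x)\cap\Om$ is at most $CL\ep^{2\gamma}$. If $x\in\pO$, the trace inequality gives the same bound over $B_s(x)\cap\pO$.

Again by \eqref{tiny}, the mean of $w$ over $B_\ep(x)\cap\Om$ is at most $C\ep^{2\gamma}$. If $x\in\pO$ and $\alpha>0$, the same holds for the mean of $|u-g|$ over $B_\ell(x)\cap\pO$, where $|g-g(x)|\le C\ell$. Hence both quantities in \eqref{clear} are at most $CL\ep^{2\gamma}\le\ep^\gamma$.\qed

\section{The potential energy on the approximate vortex set}

\begin{theorem}\label{potential}
We have $W(A)\le C$. Hence $d\omega$ has mass at most $C$.
\end{theorem}
\pf Let $x\in A$. Since $\int_{\ell^{1/4}}^{\ell^{1/8}}P(x,60r)\frac{dr}r\le CL$, there is $r_x\in[\ell^{1/4},\ell^{1/8}]$ with $P(x,60r_x)\le C$. By Corollary \ref{eta},
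$$\eta L<\Psi(x,r_x)\le2r_x^{2-n}F(B_{6r_x}(x))+\Lambda L\ell^{1/8}.$$
Together with \eqref{W}, this gives
$$W(B_{30r_x}(x))\le Cr_x^{n-2}\le\frac CLF(B_{6r_x}(x)).$$
By Vitali's lemma there are disjoint balls $B_{6r_x}(x)$ whose fivefold enlargements cover $A$. Sum over them and use \eqref{energy}.\qed

\section{The global $W^{1,p}$-estimate}

We use the Hodge decomposition in the following form (\cite[Chapter 7]{Morrey}, \cite{ISS}). For $2\le q<\infty$, every $1$-form $Y\in L^q(\Om)$ is an $L^2$-orthogonal sum
\begin{equation}\label{hodge}
Y=df+d^*G+h,\qquad\|f\|_{W^{1,q}}+\|G\|_{W^{1,q}}+\|h\|_{L^2}\le C_q\|Y\|_{L^q}.
\end{equation}
Here $f$ is a function, $G$ is a $2$-form and $h\in\cH$. On $\pO$ we have $f=0$ if $\alpha>0$, and the normal part of $G$ vanishes if $\alpha=0$.

\medskip
\noindent{\bf Proof of \eqref{W1p}.} By Lemma \ref{basic} we may assume that $\ep$ is small. We may also assume $1<p<\frac n{n-1}$, so that the dual exponent $q$ exceeds $n$.

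The set $Z=\{w\ge\sqrt\ep\}\cup\{\tau\le\ell\}\subset\oO$ has measure at most $C\ell L$. Both $\nabla u$ and $j-\omega$ have $L^2$ norm at most $C\sqrt L$, the latter by \eqref{close} and Corollary \ref{corW}. Since $p<2$, H\"older's inequality bounds them in $L^p(Z)$. Off $Z$ we have $|j-\omega|\le C\sqrt\ep\,|\nabla u|$ and, by \eqref{split}, $|\nabla u|\le C(|j|+|\nabla w|)$. Taking $\xi=\min\{w,\sqrt\ep\}$ in \eqref{eqw} gives $\int_{\Om\setminus Z}|\nabla w|^2\le4\sqrt\ep ML$. Therefore
$$\|j-\omega\|_{L^p(\Om)}\le C,\qquad\|\nabla u\|_{L^p(\Om)}\le C\big(1+\|j\|_{L^p(\Om)}\big).$$

To bound $j$, let $\|Y\|_{L^q}\le1$ and decompose $Y$ by \eqref{hodge}. As $q>n$, both $f$ and $G$ are bounded in $C(\oO)$. We have
$$\int_\Om j\cdot Y=\int_\Om j\cdot df+\int_\Om(j-\omega)\cdot d^*G+\langle d\omega,G\rangle+\int_\Om j\cdot h.$$
The boundary term in the integration by parts belongs to $d\omega$ if $\alpha>0$, and it vanishes if $\alpha=0$. By \eqref{eqj}, the first term is zero if $\alpha>0$, and at most $K\int_\pO|f|$ if $\alpha=0$. The second is bounded by H\"older's inequality, the third by Theorem \ref{potential}, and the fourth by ({\bf H}).\qed

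The next construction adapts the local minimizers in homotopy classes of Rubinstein-Sternberg \cite{RS}. It is not needed for Theorem \ref{main}.

\medskip
\noindent{\bf Proof of Proposition \ref{sharp}.} For $v\in H^1(\Om,\mathbb C)$, define $\Pi v\in\cH$ by $\int\Pi v\cdot h=\int(v\times dv)\cdot h$ for all $h\in\cH$. The map $\Pi$ is continuous along weakly convergent sequences. Let $\mathcal M$ consist of the maps in $H^1(\Om,\mathbb S^1)$, required to have trace $1$ if $\alpha>0$.

For $v\in\mathcal M$ the form $v\times dv$ is closed, and so is its extension by zero if $\alpha>0$. Hence \eqref{hodge} reduces to $v\times dv=df+\Pi v$. The map $v'=ve^{-if}\in\mathcal M$ solves $dv'=iv'\,\Pi v$, so it is smooth. Thus $\Pi\mathcal M$ is the set of $h\in\cH$ whose integrals along all loops (if $\alpha=0$), or along all paths with ends on $\pO$ (if $\alpha>0$), lie in $2\pi\mathbb Z$. By de Rham's theorem this is a lattice of full rank in $\cH$. Let $t\in(0,1)$ be less than the distance between any two of its points.

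Choose $v_k\in\mathcal M$ with $|\Pi v_k|\ge k+1$, and minimize $F_\ep$ over $\{v\in H^1\cap L^4:|\Pi v-\Pi v_k|\le t\}$. A minimizer $u$ exists, and its energy is at most $c_k=\frac12\int|\nabla v_k|^2$. As $\ep\to0$, every weak limit of minimizers lies in $\mathcal M$, so $\Pi u\to\Pi v_k$. For $\ep$ up to some $\ep_k$ the constraint is therefore inactive, and $u$ solves \eqref{GL} weakly. Testing with $(1-1/|u|)_+u$ gives $|u|\le1$. So $u$ is smooth, and $k\le|\Pi u|\le C\|\nabla u\|_{L^1}$.

We may assume that $\ep_k$ decreases to $0$ and that $c_k\le M|\log\ep_k|$. Take the $k$th minimizer for $\ep_{k+1}<\ep\le\ep_k$, and $u\equiv1$ for $\ep>\ep_1$.\qed

\section{Proof of Theorem \ref{main}}

We first turn \eqref{clear} into uniform estimates. The induction for higher derivatives follows \cite{BBH1}.

\begin{lemma}\label{regular}
Let $B_r=B_r(x_0)$, where either $\overline B_r\subset\Om$, or $x_0\in\pO$ and $r$ is small. Suppose that \eqref{W1p} holds and that, along a sequence $\ep\to0$, \eqref{clear} holds at every point of $B_r\cap\oO$. Then $F(B_{r/4})$ is bounded. Moreover, $u$ is bounded in $C^k_{\rm loc}(B_r\cap\Om)$ for every $k$, and in $C^\delta(B_{r/2}\cap\oO)$ for some $\delta>0$ independent of $x_0$ and $r$.
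\end{lemma}
\pf Write $u=\rho e^{i\varphi}$ on $B_r\cap\oO$, with the mean of $\varphi$ in $[0,2\pi)$. Then $\varphi$ is bounded in $W^{1,p}$, and ${\rm div}(\rho^2\nabla\varphi)=0$.

\smallskip
{\it H\"older bound.} A function of size $O(\ep^\gamma)$ with Lipschitz constant $O(1/\ep)$ is bounded in $C^{\gamma/2}$. This applies to $1-\rho$. If $\alpha>0$ it also applies to $u-g$ on $B_r\cap\pO$, so the Dirichlet data of $\varphi$ are bounded in $C^{\gamma/2}$. If $\alpha=0$, then $|\rho^2\partial_\nu\varphi|\le K$; after flattening and even reflection, this datum becomes the divergence of a bounded field. In both cases the De Giorgi-Nash-Moser estimates \cite[Chapter 8]{GT} bound $\varphi$ in $C^\delta(B_{r/2}\cap\oO)$, for some $\delta\le\gamma/2$, in terms of these data and $\|\varphi\|_{L^p}$.

\smallskip
{\it Energy bound.} Let $\zeta\in C_c^\infty(B_{r/2},[0,1])$ equal $1$ on $B_{r/4}$. Taking $\xi=\zeta w$ in \eqref{eqw} gives
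$$\int_\Om\zeta\Big(|\nabla w|^2+\frac{w^2}{\ep^2}\Big)+\lambda\int_\pO\zeta w^2\le C\ep^\gamma L.$$
If $\alpha=0$ or $x_0\in\Om$, the surface energy in $B_r$ is bounded, and $\xi=\zeta\varphi$ in \eqref{eqj} gives $\int\zeta\rho^2|\nabla\varphi|^2\le C$. Otherwise, choose $\varphi_0$ bounded in $C^1$ such that $g=e^{i\varphi_0}$ and $|\varphi-\varphi_0|\le1$ on $B_{r/2}\cap\pO$. Then $\xi=\zeta(\varphi-\varphi_0)$ gives
$$\int_\Om\zeta\rho^2|\nabla\varphi|^2+\lambda\int_\pO\zeta\rho\,(\varphi-\varphi_0)\sin(\varphi-\varphi_0)\le C\|\nabla\varphi\|_{L^1}\le C.$$
Since $|u-g|\le w+|\varphi-\varphi_0|$, we obtain $F(B_{r/4})\le C$ in this case too.

\smallskip
{\it Higher derivatives.} All bounds are now local in $B_r\cap\Om$. The function $v=1-\rho$ solves
$$-\ep^2\Delta v+f(v)=\ep^2\rho|\nabla\varphi|^2,\qquad f(v)=v(1-v)(2-v).$$
Suppose that $v$ is bounded in $C^{k,\delta}$ and that its derivatives of orders $0,\dots,k-1$ are $O(\ep^2)$. This is true for $k=0$. Schauder estimates bound $\varphi$ in $C^{k+1,\delta}$. So each derivative $z$ of $v$ of order $k$ satisfies $-\ep^2\Delta z+az=O(\ep^2)$ with $1\le a\le2$, where $a=f(v)/v$ if $k=0$ and $a=f'(v)$ otherwise. On a fixed small ball about any point $y_0$, compare $\pm z$ with $C'\ep^2+C|y-y_0|^2$, where $C'\gg C\gg1$. This gives $z(y_0)=O(\ep^2)$. Then $\Delta z$ is bounded, so $z$ is bounded in $C^{1,\delta}$. This completes the induction.\qed

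\noindent{\bf Proof of Theorem \ref{main}.} By \eqref{W1p}, \eqref{energy} and ({\bf G}), we can pass to a subsequence along which $u\rightharpoonup u_*$ in $W^{1,p}$ for all $p<\frac n{n-1}$, $F/L\rightharpoonup\mu_*$, and $g\to g_*$ in $C^1$. Since $|u|\le1$ and the embedding and the trace are compact, $u\to u_*$ in $L^q(\Om)$ and in $L^q(\pO)$ for all $q<\infty$. Now \eqref{energy} gives $|u_*|=1$ and (a1). Passing to the limit in \eqref{eqj} gives the rest of (a).

\smallskip
{\it Density.} By Theorem \ref{mono}, $r^{2-n}\int\chi_{x,r}\,d\mu_*+\Lambda r$ is bounded and nondecreasing in $r$. For small $r$, $\chi_{x,r}$ equals $\chi(|\cdot-x|/r)$ if $x\in\Om$, and twice this if $x\in\pO$. So $r^{2-n}\int\chi(|y-x|/r)\,d\mu_*(y)$ has a finite limit as $r\to0$. This holds for every admissible $\chi$, in particular for one supported in $[0,t]$ with $t>1$ arbitrary. Hence the upper limit of $r^{2-n}\mu_*(B_r(x))$ is at most $t^{n-2}$ times the lower limit, and
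$$\Theta(x)=\lim_{r\to0}r^{2-n}\mu_*(B_r(x))$$
exists and is finite for every $x\in\oO$.

Suppose that $\Theta(x_0)<\eta_1:=8^{1-n}\eta$. Fix $r$ small. For small $\ep$ and all $x\in B_r(x_0)\cap\oO$,
$$\Psi(x,\ell^{1/4})\le\Psi(x,r)\le2r^{2-n}F(B_{7r}(x_0))+\Lambda Lr\le\eta L.$$
So Corollary \ref{eta} and Lemma \ref{regular} apply. They give $\mu_*(B_{r/4}(x_0))=0$, and thus $x_0\notin\Sigma$. Hence $\Theta\ge\eta_1$ on $\Sigma$. Off $\Sigma$ we have $\Theta=0$, so Lemma \ref{regular} applies near every point of $\oO\setminus\Sigma$. The Arzel\`a-Ascoli theorem now gives the convergence in $C^k_{\rm loc}(\Om\setminus\Sigma)$ and, after decreasing $\delta$, in $C^\delta_{\rm loc}(\oO\setminus\Sigma)$.

\smallskip
{\it Rectifiability.} The lower density bound gives $H^{n-2}\llcorner\Sigma\le C\mu_*$, so $H^{n-2}(\Sigma)<\infty$. As in \cite{Cheng}, we use Preiss' theorem \cite{Preiss}: if the $k$-dimensional density of a Radon measure $\mu$ on $\R^n$ exists and is positive and finite $\mu$-a.e., then $\mu=\theta H^k\llcorner R$ for a countably $k$-rectifiable set $R$. Apply it to $\mu_*$ with $k=n-2$. Then $H^{n-2}(\Sigma\setminus R)=0$, so $\Sigma$ is rectifiable.

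\smallskip
{\it Stationarity.} We argue as in Ambrosio-Soner \cite{AS}. Along a further subsequence, $L^{-1}T\,dx\rightharpoonup T_*\mu_*$ in $\Om$. The matrix field $T_*$ is bounded and symmetric, with
$$T_*\le{\rm Id},\qquad{\rm tr}\,T_*\ge n-2,\qquad{\rm div}(T_*\mu_*)=0.$$
For $\mu_*$-a.e.\ $x\in\Om$, $x$ is a Lebesgue point of $T_*$ and $\mu_*$ has a tangent plane $\mathcal P$ at $x$. Blowing up gives $\int_{\mathcal P}T_*(x):\nabla X\,dH^{n-2}=0$ for all $X\in C_c^1(\R^n,\R^n)$. Taking $X(y)=(y\cdot{\bf e})\zeta(y)\,{\bf e}'$, with ${\bf e}\perp\mathcal P$ and $\zeta,{\bf e}'$ arbitrary, shows that $T_*(x)$ vanishes on $\mathcal P^\perp$. Its other $n-2$ eigenvalues are at most $1$ and have sum at least $n-2$. Hence $T_*(x)$ is the orthogonal projection onto $\mathcal P$. The equation ${\rm div}(T_*\mu_*)=0$ therefore says that the rectifiable varifold with weight $\mu_*\llcorner\Om$ is stationary.\qed

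\begin{thebibliography}{99}
\bibitem{ABG} S. Alama, L. Bronsard, B. Galv\~ao-Sousa, {\it Weak anchoring for a two-dimensional liquid crystal}. Nonlinear Anal. 119 (2015), 74--97.
\bibitem{AS} L. Ambrosio, H. M. Soner, {\it A measure theoretic approach to higher codimension mean curvature flows}. Ann. Scuola Norm. Sup. Pisa Cl. Sci. 25 (1997), 27--49.
\bibitem{BPW} P. Bauman, D. Phillips, C. Wang, {\it Higher dimensional Ginzburg-Landau equations under weak anchoring boundary conditions}. arXiv:1710.11437. (Statements and numbering refer to the preprint of October 2017.)
\bibitem{BBH1} F. Bethuel, H. Brezis, F. H\'elein, {\it Asymptotics for the minimization of a Ginzburg-Landau functional}. Calc. Var. Partial Differential Equations 1 (1993), 123--148.
\bibitem{BBH} F. Bethuel, H. Brezis, F. H\'elein, {\it Ginzburg-Landau Vortices}. Birkh\"auser, 1994.
\bibitem{BBO} F. Bethuel, H. Brezis, G. Orlandi, {\it Asymptotics for the Ginzburg-Landau equation in arbitrary dimensions}. J. Funct. Anal. 186 (2001), 432--520.
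\bibitem{Cheng} D. R. Cheng, {\it Asymptotics for the Ginzburg-Landau equation on manifolds with boundary under homogeneous Neumann condition}. arXiv:1801.03987.
\bibitem{Chiron} D. Chiron, {\it Boundary problems for the Ginzburg-Landau equation}. Commun. Contemp. Math. 7 (2005), 597--648.
\bibitem{DRY} M. D\'iaz-Vera, C. Rom\'an, K. Yamamoto, {\it Clearing-out for the pinned three-dimensional Ginzburg-Landau model}. arXiv:2611.37912.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}. 2nd ed., Springer, 1983.
\bibitem{GJ} M. Gr\"uter, J. Jost, {\it Allard type regularity results for varifolds with free boundaries}. Ann. Scuola Norm. Sup. Pisa Cl. Sci. 13 (1986), 129--169.
\bibitem{IL} T. Iwaniec, A. Lutoborski, {\it Integral estimates for null Lagrangians}. Arch. Rational Mech. Anal. 125 (1993), 25--79.
\bibitem{ISS} T. Iwaniec, C. Scott, B. Stroffolini, {\it Nonlinear Hodge theory on manifolds with boundary}. Ann. Mat. Pura Appl. 177 (1999), 37--115.
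\bibitem{LR1} F. H. Lin, T. Rivi\`ere, {\it Complex Ginzburg-Landau equations in high dimensions and codimension two area minimizing currents}. J. Eur. Math. Soc. 1 (1999), 237--311.
\bibitem{LR2} F. H. Lin, T. Rivi\`ere, {\it A quantization property for static Ginzburg-Landau vortices}. Comm. Pure Appl. Math. 54 (2001), 206--228.
\bibitem{Morrey} C. B. Morrey, {\it Multiple Integrals in the Calculus of Variations}. Springer, 1966.
\bibitem{PS} A. Pigati, D. Stern, {\it Quantization and non-quantization of energy for higher-dimensional Ginzburg-Landau vortices}. Ars Inven. Anal. (2023), Paper No. 3.
\bibitem{Preiss} D. Preiss, {\it Geometry of measures in $\R^n$: distribution, rectifiability, and densities}. Ann. of Math. 125 (1987), 537--643.
\bibitem{RS} J. Rubinstein, P. Sternberg, {\it Homotopy classification of minimizers of the Ginzburg-Landau energy and the existence of permanent currents}. Comm. Math. Phys. 179 (1996), 257--263.
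\bibitem{Stern} D. Stern, {\it Energy concentration for min-max solutions of the Ginzburg-Landau equations on manifolds with $b_1(M)\ne0$}. arXiv:1704.00712.
\end{thebibliography}
\end{document}
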